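\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notat}[thm]{Notation}
\newtheorem{quest}[thm]{Question}

\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Schq}{\mathsf{Sch}_{\mathsf{qcqs}}}
\newcommand{\Sep}{\mathsf{Sep}_k}
\newcommand{\Grt}{\mathsf{Grt}}
\newcommand{\Grtt}{\mathsf{Grt}_\otimes}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
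\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bx}{\boxtimes}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cw}{\mathcal{W}}

\title[Exponentiable schemes and tensor categories]{Exponentiable schemes and exponentiable Grothendieck tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize exponentiability in three settings of algebraic geometry. First, a morphism of schemes is exponentiable if and only if it is finite locally free and radicial on every irreducible component. Next, among separated schemes locally of finite type over a field, the exponentiable objects are the proper schemes that satisfy an explicit Galois condition, which is automatic over a separably closed field. For these, Artin's algebraic space of morphisms is a scheme, with no projectivity hypothesis on source or target. Finally, a Grothendieck tensor category over a field is exponentiable if and only if it is the category of quasi-coherent sheaves on an \'etale scheme. The first and the last result settle problems raised by Di Liberti and Ramos Gonz\'alez.
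\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{General setting}
An object $X$ of a category with finite products is \emph{exponentiable} if $-\times X$ has a right adjoint. The exponentiable objects are known for topological spaces \cite{DK}, locales \cite{Hyl}, topoi \cite{JJ}, $\infty$-topoi \cite{AL} and affine schemes \cite{Nie}. Di Liberti and Ramos Gonz\'alez \cite{DLRG} treat the $2$-category $\Grt_\flat$ of Grothendieck categories and flat morphisms. They prove that the tensor product $\bx$ restricts to it, and that its exponentiable objects are the continuous ones.

Their motivation is the existence problem for Hom-schemes. However, $\bx$ is not the cartesian product of $\Grt_\flat$, and every quasi-compact quasi-separated (qcqs) scheme becomes exponentiable there. So their theorem does not say which Hom-schemes exist. They record two cartesian problems as open \cite[\S1.3]{DLRG}: to characterize the exponentiable schemes, and to characterize the exponentiable Grothendieck tensor categories. We solve the first over any base and the second over any field. The categories involved are the following.
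\begin{itemize}[leftmargin=4em]
\item[$\Sch$] is the category of all schemes, and $\Schq$ is its full subcategory of qcqs schemes.
\item[$\Sep$] is the category of separated schemes locally of finite type over a field $k$.
\item[$\Grtt$] is the $2$-category of $k$-linear Grothendieck tensor categories. The qcqs $k$-schemes embed fully faithfully in its opposite \cite{BC}.
\end{itemize}
The three answers turn out to be different.

\subsection{Exponentiability}

\subsubsection{Exponentiable morphisms in $\Sch$}
Niefield \cite{Nie} showed that $\Spec B$ is exponentiable among \emph{affine} $R$-schemes exactly when $B$ is a finitely generated projective $R$-module. Beyond the affine case, the classical results are sufficient conditions that restrict the target. Grothendieck \cite{Gro} constructs the scheme $\uHom_S(X,Y)$ for $X$ flat and projective and $Y$ quasi-projective. Weil restriction along a finite locally free morphism is a scheme provided that suitable finite subsets of the target lie in affine opens \cite[\S7.6]{BLR}. We obtain a necessary and sufficient condition, with no finiteness or separation hypothesis.

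\subsubsection{Exponentiable objects in $\Sep$}
Artin \cite{Art} removed projectivity from Grothendieck's theorem, at the price of obtaining an algebraic space. This has been extended to stacks, see \cite{Ols,HR}. We determine the sources for which that price need not be paid. The positive part uses restriction to infinitesimal neighbourhoods, a classical device in the study of automorphism groups (see \cite{MO}), and we claim no novelty for the idea in the case of an integral source with a rational point. The negative part uses a toric relative of Hironaka's example \cite[App.~B, \S3]{Har}.

\subsubsection{Exponentiable objects in $\Grtt$}
The closest result is due to Anel, Fiore and Gambino \cite{AFG}. Proving a conjecture of Joyal, they show that among all cocomplete symmetric monoidal categories the (co)exponentiable ones are those whose underlying category is dualizable. In $\Grtt$ dualizability is still necessary, for the same reason as in \cite{Nie,AFG}. It is far from sufficient: asking the exponentials to be abelian forces the category to come from an \'etale scheme.

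\subsection{Structure of the paper}
\begin{itemize}
\item[\S2] fixes notation and lists the results that we quote.
\item[\S3] treats \textbf{schemes}.
\begin{thm*}[Theorem \ref{thm:sch}]
A morphism $X\to S$ is exponentiable in $\Sch$, or in $\Schq$, if and only if it is finite locally free and its restriction to each irreducible component of $X$ is radicial.
\end{thm*}
\item[\S4] treats \textbf{separated schemes}.
\begin{thm*}[Theorem \ref{thm:sep}]
An object $X$ of $\Sep$ is exponentiable if and only if it is proper and each of its connected components has a geometric irreducible component whose Galois conjugates have a point in common. In particular, if $k$ is separably closed, the exponentiable objects are exactly the proper schemes.
\end{thm*}
\item[\S5] treats \textbf{tensor categories}.
\begin{thm*}[Theorem \ref{thm:tens}]
A Grothendieck tensor category over a field $k$ is exponentiable if and only if it is equivalent to $\Qcoh(X)$ for an \'etale $k$-scheme $X$.
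\end{thm*}
\item[\S6] compares the three theorems on examples, and gives an existence result for Hom-schemes over a noetherian base.
\end{itemize}
Sections 3, 4 and 5 are independent of one another.

\section{Preliminaries}

\begin{notat}
Throughout, $k$ is a field with algebraic closure $\bar k$, and $\Vect=\Mod(k)$. Subscripts denote base change. Irreducible components carry their reduced structure. \emph{Radicial} means injective with purely inseparable residue field extensions. A morphism of schemes is a \emph{local isomorphism} if its source is covered by opens on which it is an open immersion.
\end{notat}

\subsection{Hom functors and Weil restriction}
Let $f\colon X\to S$ be a morphism of schemes. For an $S$-scheme $Y$ and an $X$-scheme $Y'$, consider the functors on $S$-schemes
\[
\uHom_S(X,Y)(T)=\Hom_S(X_T,Y),\qquad \Res_f(Y')(T)=\Hom_X(X_T,Y').
\]

\begin{defn}
Let $\mathsf G$ be $\Sch$ or $\Schq$. A morphism $f\colon X\to S$ of $\mathsf G$ is \emph{exponentiable} if $X$ is an exponentiable object of $\mathsf G/S$.
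\end{defn}

The functors above are Zariski sheaves, so they are determined by their values on affine schemes. Thus $f$ is exponentiable if and only if $\uHom_S(X,Y)$ is a scheme belonging to $\mathsf G$ for every $Y$ in $\mathsf G/S$. For an $S$-scheme $T$ and an $X_T$-scheme $Y'$ one has
\begin{equation}\label{eq:res}
\begin{aligned}
\uHom_S(X,Y)&=\Res_f(X\times_SY),\\
\Res_{f_T}(Y')&=T\times_{\uHom_S(X,X_T)}\uHom_S(X,Y').
\end{aligned}
\end{equation}
Hence exponentiability amounts to the existence of all Weil restrictions in $\mathsf G$, and it is stable under base change in $\mathsf G$. We quote the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Weil restriction along a finite locally free morphism of affine schemes preserves affine schemes and open immersions \cite[\S7.6]{BLR}.
\item\label{S2} If $S$ is noetherian, $X$ is proper and flat over $S$, and $Y$ is separated and of finite type over $S$, then $\uHom_S(X,Y)$ is a separated algebraic space locally of finite type over $S$; see \cite[\S6]{Art} and \cite[Tag 0D1C]{Stacks}. The same follows for $Y$ separated and locally of finite type, by taking the union over its quasi-compact opens.
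\item\label{S3} A separated quasi-finite morphism of algebraic spaces is quasi-affine \cite[Thm A.2]{LMB}.
\end{enumerate}

\subsection{Grothendieck tensor categories}
Let $\Grt$ be the $2$-category of $k$-linear Grothendieck categories, cocontinuous linear functors and natural transformations. We write $[\cm,\cn]$ for its hom-categories. Colimits in these are computed pointwise. We use two properties of the tensor product $\bx$ of locally presentable linear categories.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $\cm$ and $\cn$ are Grothendieck categories, so is $\cm\bx\cn$ \cite{LRGS}.
\item\label{G2} If $g$ is an exact functor in $\Grt$, so is $\cm\bx g$ for every $\cm\in\Grt$ \cite[\S3.2]{DLRG}.
\end{enumerate}
Since $k$ is a field, \ref{G2} shows that $x\mapsto x\bx y$ is exact for every object $y$.

A \emph{tensor category} is an object of $\Grt$ with a symmetric monoidal structure that is linear and cocontinuous in each variable. Its unit is denoted $\one$. The $1$-cells of $\Grtt$, called \emph{tensor functors}, are the cocontinuous linear strong symmetric monoidal functors. The $2$-cells are the monoidal natural transformations. The initial object is $\Vect$ and the coproduct is $\bx$. As $\Qcoh$ is contravariant, exponentiability is understood in the opposite $2$-category.

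\begin{defn}\label{def:tens}
A tensor category $\cc$ is \emph{exponentiable} if for every $\ca\in\Grtt$ there are $\cb\in\Grtt$ and a tensor functor $u\colon\ca\to\cc\bx\cb$ such that
\[
\Grtt(\cb,\cd)\to\Grtt(\ca,\cc\bx\cd),\qquad \varphi\mapsto(\cc\bx\varphi)u
\]
is an equivalence for all $\cd\in\Grtt$. We call $(\cc\bx\varphi)u$ the \emph{transpose} of $\varphi$.
\end{defn}

\section{Exponentiable morphisms of schemes}

In this section $\mathsf G$ is either $\Sch$ or $\Schq$.

\begin{thm}\label{thm:sch}
A morphism $f\colon X\to S$ of $\mathsf G$ is exponentiable if and only if it is finite locally free and its restriction to each irreducible component of $X$ is radicial.
\end{thm}

For necessity we must extract topological information from the bare representability of a functor. We do this by placing the functor at the origin of a plane and applying Hartogs' extension theorem.

\subsection{Weil restriction along the origin of a plane}

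\begin{lem}\label{lem:plane}
Let $T$ be an affine scheme, $i\colon T\to\bA^2_T$ the zero section, and $P$ a $T$-scheme. If $\Res_i(P)$ is a scheme, then $P\to T$ is a local isomorphism.
\end{lem}
\begin{proof}
Put $H=\Res_i(P)$ and $\bA^\circ=\bA^2_T\setminus i(T)$. The morphism $H\to\bA^2_T$ is an isomorphism over $\bA^\circ$, and its pullback along $i$ is $P$. By the definition of $H$, every $T$-morphism $g\colon T'\to P$ extends to a morphism $\hat g\colon\bA^2_{T'}\to H$ over $\bA^2_T$.

Let $V\subseteq H$ be an affine open. Put $V_0=V\cap P$, and regard $V^\circ=V\setminus P$ as an open of $\bA^\circ$. We show that $V_0\to T$ is an open immersion.

\emph{Step 1: it is a monomorphism.} Let $g_1,g_2\colon T'\to V_0$ be $T$-morphisms. Then $\hat g_1$ and $\hat g_2$ send some neighbourhood of the zero section into the affine scheme $V$. They agree off the zero section, hence on a schematically dense open. So they agree on that neighbourhood, and $g_1=g_2$.

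\emph{Step 2: an open set containing the image.} Let $D=\bA^2_T\setminus V^\circ$, and let $W\subseteq D$ be the set of points that are isolated in their fibre over $T$. It is open in $D$ by Zariski's main theorem \cite[Tag 01TI]{Stacks}. So $U=V^\circ\cup W$ is open in $\bA^2_T$.

The open immersion $V^\circ\to\bA^\circ$ is affine, being a base change of $V\to\bA^2_T$. A punctured neighbourhood of a closed point in a plane is never affine. Therefore $W\subseteq i(T)$. Thus $U\cap\bA^\circ=V^\circ$, and we may regard $W=i^{-1}U$ as an open subscheme of $T$.

Let $g\colon\Spec K\to V_0$ be a point over $t\in T$. Then $\hat g^{-1}V$ is a neighbourhood of the origin of $\bA^2_K$, and off the origin it is the preimage of $V^\circ$. So $i(t)$ is isolated in $D_t$. Hence $V_0\to T$ factors through $W$.

\emph{Step 3: a section.} The direct image of $\mathcal O_{\bA^\circ}$ is $\mathcal O_{\bA^2_T}$, so $\Gamma(U,\mathcal O)=\Gamma(V^\circ,\mathcal O)$. As $V$ and $\bA^2_T$ are affine, the inclusion $V^\circ\to V$ extends to a morphism $U\to V$ over $\bA^2_T$. Its pullback along $i$ is a section of the monomorphism $V_0\to W$, which is therefore an isomorphism.
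\end{proof}

\begin{prop}\label{prop:lift}
Let $f\colon X\to S$ be exponentiable in $\mathsf G$. Let $T$ be an $S$-scheme and $Z\subseteq X_T$ a closed subset.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The image of $Z$ in $T$ is closed.
\item Let $\Spec K\to T$ be a field-valued point with image $t$. Every clopen subset of $Z_K$ is the preimage of a clopen subset of $Z_{T'}$, for some open neighbourhood $T'$ of $t$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $T$ is affine. If $\mathsf G=\Schq$, assume for now that $X_T\setminus Z$ is quasi-compact.

Let $\Sigma$ be $\emptyset$ or the discrete set $\{0,1\}$. Consider the functor that sends an $X_T$-scheme to the set of continuous maps from the preimage of $Z$ to $\Sigma$. It is represented by a scheme $Y(Z,\Sigma)$ in $\mathsf G$: this is $X_T\setminus Z$ in the first case, and two copies of $X_T$ glued along $X_T\setminus Z$ in the second. By \eqref{eq:res}, $P=\Res_{f_T}Y(Z,\Sigma)$ is a scheme. Its $T'$-points are the continuous maps $Z_{T'}\to\Sigma$.

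Now perform the same construction over $\bA^2_T$, with the closed subset $Z\times\{0\}$. The resulting scheme represents $\Res_i(P)$. By Lemma \ref{lem:plane}, $P\to T$ is a local isomorphism. So every field-valued point of $P$ extends to a section over an open of $T$. For $\Sigma=\emptyset$ this is (a), and for $\Sigma=\{0,1\}$ it is (b).

It remains to treat an arbitrary $Z$ when $\mathsf G=\Schq$. Write $Z$ as a filtered intersection of closed sets $Z_\alpha$ with quasi-compact complement. A quasi-compact subset of $X_K$ that misses $Z_K$ misses some $(Z_\alpha)_K$. Applied to $X_K$ itself, this gives (a). For (b), write a partition of $Z_K$ into two clopens as the trace of two quasi-compact opens $U_0,U_1\subseteq X_K$. Then $U_0\cap U_1$ and $X_K\setminus(U_0\cup U_1)$ miss some $(Z_\alpha)_K$. So the partition extends to $(Z_\alpha)_K$, where (b) is known.
\end{proof}

\subsection{The condition is necessary}

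\begin{proof}[Proof of necessity in Theorem \ref{thm:sch}]
We may assume that $S$ is affine. By Proposition \ref{prop:lift}(a), $f$ is universally closed, hence quasi-compact \cite[Tag 04XU]{Stacks}.

\emph{Step 1: the residue field extensions are algebraic and purely inseparable.} Suppose that this fails for $x\in X$ over $s\in S$. Then there is an intermediate field $K$ such that $\kappa(x)/K$ is algebraic and not purely inseparable. Indeed, if $\kappa(x)/\kappa(s)$ is algebraic, take $K=\kappa(s)$. Otherwise choose a transcendence basis, replace one of its members by its $\ell$-th power for a prime $\ell$ invertible in $\kappa(s)$, and let $K$ be the subextension so generated.

The point $x$ gives a point of $X_K$ with residue field $\kappa(x)$. It is closed, because $\kappa(x)/K$ is algebraic. Its base change to $\bar K$ is disconnected. This contradicts Proposition \ref{prop:lift}(b) for $T=\Spec K$.

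\emph{Step 2: $f$ is separated.} Put $T=X$. Let $\gamma\colon T\to X_T$ be the diagonal and $Z$ the closure of its image. Since $\gamma$ is an immersion, $\gamma(T)$ is open in $Z$. For $t\in T$, the rational point $\gamma(t)$ is therefore clopen in $Z_t$. Extend it to a clopen $Z'\subseteq Z_{T'}$, and shrink $T'$ so that $\gamma(T')\subseteq Z'$. By density $Z'=Z_{T'}$, so $Z_t=\{\gamma(t)\}$. Thus $\gamma(T)$ is closed.

\emph{Step 3: $f$ is affine.} The fibre $X_s$ is quasi-compact, separated and zero-dimensional, so its underlying space is profinite. Partition it into finitely many clopens, each contained in an affine open $U_j$ of $X$. By Proposition \ref{prop:lift}(b), the partition extends to $X_{S'}=\coprod X_j$ over an affine neighbourhood $S'$ of $s$. By part (a) we can shrink $S'$ so that $X_j\subseteq U_j$. (If $X_s$ is empty, part (a) makes $X_{S'}$ empty.) Then $X_j$ is clopen in the affine scheme $(U_j)_{S'}$, and $X_{S'}$ is affine.

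\emph{Step 4: $f$ is finite locally free.} Here we argue as in the affine case \cite{Nie}. Write $S=\Spec R$ and $X=\Spec B$. The scheme $\uHom_S(X,\bA^1_S)$ represents $R'\mapsto B\otimes_RR'$. After shrinking $S$, its zero section lies in an affine open, where it has ideal $I$. Looking at the points with values in the trivial square-zero extension $R\oplus M$ that reduce to the zero section, we find
\[
B\otimes_RM\cong\Hom_R(I/I^2,M),
\]
naturally in the $R$-module $M$. So $\Hom_R(I/I^2,-)$ preserves colimits. Hence $I/I^2$ is finitely generated projective, and so is its dual $B$.

\emph{Step 5: $f$ is radicial on each irreducible component $Z$.} Every open of $Z$ is connected or empty. By Proposition \ref{prop:lift}(b), the finite discrete space $Z_s$ has at most one point. We conclude by Step 1.
\end{proof}

\subsection{The condition is sufficient}
This is a variant of the usual construction of Weil restrictions \cite[\S7.6]{BLR}.

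\begin{proof}[Proof of sufficiency in Theorem \ref{thm:sch}]
Let $x_1,\dots,x_r$ be the points over $s\in S$. They are the closed points of the semilocal scheme $X\times_S\Spec\mathcal O_{S,s}$. By hypothesis no two of them have a common generization. In an affine scheme, such points have pairwise disjoint open neighbourhoods. These neighbourhoods cover, so they are given by idempotents, which spread out. Thus $s$ has an affine neighbourhood $S'$ with $X_{S'}=\coprod X_j$ and $x_j\in X_j$.

Let $Y$ be an $X$-scheme, and let $X_K\to Y$ be a field-valued point of $\Res_f(Y)$ over $s$. There is exactly one point of $X_K$ over each $x_j$. Choose an affine neighbourhood $V_j\subseteq Y$ of its image that lies over $X_j$. Then $V=\coprod V_j$ is an affine open of $Y$. By \ref{S1}, $\Res_{f_{S'}}(V)$ is an affine open subfunctor of $\Res_f(Y)$, and it contains the given point. So the sheaf $\Res_f(Y)$ is a scheme.

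Suppose now that $S$ and $Y$ are qcqs. To see that $\Res_f(Y)$ is quasi-compact we may take $S$ affine. Choose a surjective local isomorphism $Y'\to Y$ with $Y'$ affine. Each $X_K$ is a disjoint union of one-point schemes, so the affine scheme $\Res_f(Y')$ surjects onto $\Res_f(Y)$. Finally, the charts attached to $(S',V)$ and $(S'',V')$ meet in the Weil restriction of $V\cap V'$ over $S'\cap S''$. This is quasi-compact by what we have just shown. So $\Res_f(Y)$ is qcqs.
\end{proof}

\section{Exponentiable separated schemes}

The proof of Proposition \ref{prop:lift}(b) uses targets that are not separated. Once these are excluded, many more Hom-schemes exist. In this section $\uHom$ means $\uHom_k$.

\begin{thm}\label{thm:sep}
An object $X$ of $\Sep$ is exponentiable if and only if it is proper and every connected component $X_0$ of $X$ satisfies the following condition.
\begin{itemize}
\item[$(\ast)$] There is an irreducible component $C$ of $(X_0)_{\bar k}$ with $\bigcap_{\gamma\in\Aut(\bar k/k)}\gamma C\ne\emptyset$.
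\end{itemize}
\end{thm}

An algebraic space locally of finite type over $k$ is determined by its values on affine schemes of finite type. So, by \ref{S2}, a proper $X$ is exponentiable exactly when the algebraic space $\uHom(X,Y)$ is a scheme for all $Y\in\Sep$. The theorem thus follows from Propositions \ref{prop:proper}, \ref{prop:exists} and \ref{prop:fails}.

\subsection{Exponentiable separated schemes are proper}

\begin{prop}\label{prop:proper}
Every exponentiable object $X$ of $\Sep$ is proper.
\end{prop}
\begin{proof}
Let $T=\bA^n_k$ and let $Z\subseteq X\times T$ be closed. By the second formula of \eqref{eq:res}, read in $\Sep$, the condition $Z_{T'}=\emptyset$ on $T'\to T$ is represented by a monomorphism $P\to T$ in $\Sep$. It satisfies the infinitesimal lifting criterion for finite $k$-algebras. So it is \'etale, hence an open immersion. Thus the image of $Z$ contains the same closed points of $T$ as the closed set $T\setminus P$.

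Suppose that $X$ is not quasi-compact. Then it contains an infinite closed discrete set of closed points $x_1,x_2,\dots$. Indeed, if $X$ has infinitely many irreducible components, choose on each of them a closed point lying on no other. If not, some component is not quasi-compact; remove a nonempty affine open from it and use induction on the dimension. Choose distinct closed points $t_j\neq0$ of $\bA^1_k$. The set $Z=\bigcup x_j\times t_j$ is closed, and its image consists of the $t_j$. This contradicts the first paragraph.

So $X$ is of finite type. The image of any $Z$ is then constructible, hence equal to $T\setminus P$. Thus $X\times\bA^n_k\to\bA^n_k$ is closed for all $n$, and $X$ is universally closed \cite[Tag 05JX]{Stacks}.
\end{proof}

\subsection{Hom-schemes without projectivity}

\begin{lem}\label{lem:rigid}
Assume that $k=\bar k$. Let $X$ be proper and connected, let $Y\in\Sep$, and let $H$ be a quasi-compact open of $\uHom(X,Y)$. For every $x\in X(k)$, the evaluation $\ev_x\colon H\to Y$ is quasi-affine.
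\end{lem}
\begin{proof}
Call a nonempty tuple $(x_1,\dots,x_r)$ in $X(k)$ \emph{sufficient} if the evaluation $H\to Y^r$ is quasi-affine.

\emph{Step 1: sufficient tuples exist.} For a finite closed subscheme $Z\subseteq X$, the pairs of morphisms that agree on $Z$ form a closed subset of $H\times H$. These subsets form a filtered family in a noetherian space, so there is a smallest one. By Krull's intersection theorem, two morphisms $X\to Y$ that agree on all such $Z$ are equal. Hence, for some nonempty $Z$, the restriction $H\to\uHom(Z,Y)$ is injective on $k$-points. It is then quasi-affine by \ref{S3}.

Let $Z_1,\dots,Z_r$ be the connected components of $Z$. The evaluation $\uHom(Z,Y)\to Y^r$ is affine, because the preimage of a product $\prod V_j$ of affine opens is $\prod\uHom(Z_j,V_j)$. So the points of $Z$ form a sufficient tuple.

\emph{Step 2: the lemma holds if $X$ is integral.} In this case, two morphisms that agree on all infinitesimal neighbourhoods of $x$ are equal. So in Step 1 we can take $Z$ supported at $x$.

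\emph{Step 3: moving the points.} Let $(x_1,\dots,x_r)$ be sufficient, and let $x_1'$ lie on an irreducible component $C$ that contains $x_1$. Choose a quasi-compact open $H_C\subseteq\uHom(C,Y)$ containing the image of $H$. The quasi-affine morphism $H\to Y^r$ factors through the separated space $H_C\times Y^{r-1}$. Hence $H\to H_C\times Y^{r-1}$ is quasi-affine. By Step 2, so is $\ev_{x_1'}\colon H_C\to Y$. Therefore $(x_1',x_2,\dots,x_r)$ is sufficient.

Since $X$ is connected, finitely many such moves show that $(x,\dots,x)$ is sufficient. So $\ev_x$ is quasi-affine.
\end{proof}

\begin{prop}\label{prop:exists}
If $X$ is proper and its connected components satisfy $(\ast)$, then $\uHom(X,Y)$ is a scheme for every $Y\in\Sep$.
\end{prop}
\begin{proof}
The functor $\uHom(-,Y)$ turns disjoint unions into products, so we may assume that $X$ is connected. Take $C$ as in $(\ast)$ and a $\bar k$-point $x$ of $\bigcap\gamma C$. All conjugates of $x$ lie on $C$. The connected component of $X_{\bar k}$ containing $C$ is Galois stable, so $X_{\bar k}$ is connected.

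Let $H$ be a quasi-compact open of $\uHom(X,Y)$. It suffices to find a quasi-affine neighbourhood of each closed point $h\in H$. The $\bar k$-points above $h$ are finitely many conjugate morphisms $h_1,\dots,h_r\colon X_{\bar k}\to Y_{\bar k}$. Choose an affine open $V\subseteq Y$ with $h_1(x)\in V_{\bar k}$. Since $(\gamma h_1)(\gamma x)=\gamma(h_1(x))$, each $h_j^{-1}(V_{\bar k})$ meets $C$. As $C$ is irreducible, these opens have a common $\bar k$-point $c$.

By Lemma \ref{lem:rigid}, $Q=\ev_c^{-1}(V_{\bar k})$ is a quasi-affine open of $H_{\bar k}$, and it contains all the $h_j$. Let $H'$ be the complement of the image of $H_{\bar k}\setminus Q$ under the closed map $H_{\bar k}\to H$. Then $H'$ is an open neighbourhood of $h$ and $H'_{\bar k}\subseteq Q$. By faithfully flat descent, $H'$ is quasi-affine.
\end{proof}

\subsection{The Galois condition is necessary}
We need a symmetric example of a variety in which affine neighbourhoods fail to exist only from a prescribed number of points on.

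\begin{lem}\label{lem:toric}
Let $I$ be a finite set with $|I|\geq3$. There is a separated $k$-scheme $W$ of finite type, with an action of the symmetric group of $I$ and an equivariant family of rational points $(w_i)_{i\in I}$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every set of fewer than $|I|$ points of $W$ lies in an affine open;
\item over no extension field of $k$ do all the $w_i$ lie in an affine open.
\end{enumerate}
\end{lem}
\begin{proof}
Take variables $z_{ij}$ for $i\ne j$ in $I$. We view $z_{ij}$ as an arrow from $i$ to $j$, and give it degree $e_i-e_j\in\mathbb Z^I$. For each $l$, the degrees of the arrows into $l$ form a basis of the lattice of vectors with sum zero. So a Laurent monomial of degree zero can be given arbitrary exponents on the arrows that do not end at $l$.

Let $U_i\subseteq\Spec k[z]$ be the open on which all arrows that do not end at $i$ are invertible. Let $W_i$ be the spectrum of the degree zero part of $\mathcal O(U_i)$, and let $W^\circ$ be the spectrum of the degree zero part of $k[z^{\pm1}]$. Then $W^\circ$ is the principal open of $W_i$ defined by any monomial of degree zero with positive exponents on all arrows into $i$. Let $W$ be obtained by gluing the $W_i$ along $W^\circ$. Let $\tilde w_i\in U_i(k)$ have coordinate $0$ on the arrows into $i$ and $1$ on the others, and let $w_i\in W_i$ be its image.

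(a) Fix $l$. For $i\neq l$ choose a Laurent monomial $m_i$ of degree zero, with exponent $0$ on the arrows into $i$ and exponent $1$ on the arrows into each $j\notin\{i,l\}$. For such $j$, the function $m_j/m_i$ is regular on $W_i$ and its nonvanishing locus is $W^\circ$. So the $m_i$ define a morphism $\bigcup_{i\ne l}W_i\to\bP^{|I|-2}_k$, under which the standard charts pull back to the $W_i$. This morphism is affine. Hence $\bigcup_{i\ne l}W_i$ is separated, and its finite subsets lie in affine opens. Any two charts lie in one of these unions, so $W$ is separated. Any set of fewer than $|I|$ points also lies in one of them.

(b) The construction commutes with field extensions, so we may work over $k$. Suppose that an affine open $V$ contains every $w_i$. Write a nonzero $g\in\mathcal O(V)$ in lowest terms as $P/Q$, where $P,Q\in k[z]$ are homogeneous of the same degree $\chi$. Since $g$ is regular at $\tilde w_i$, we have $Q(\tilde w_i)\ne0$. So $Q$ contains a monomial with no arrow into $i$, and $\chi_i\geq0$. As $\sum\chi_i=0$, we get $\chi=0$.

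Fix distinct $i,j,l$. Consider the curve in $U_i$ through $\tilde w_i$ along which only $z_{ij}$ varies. A monomial in $k[z]$ of degree zero with no arrow into $i$ has no arrow out of $i$. So $P$ and $Q$ are constant on this curve. Thus every function on $V$ is constant on it, and the curve is contracted in $W$ because $V$ is affine. But $z_{ij}z_{jl}/z_{il}\in\mathcal O(W_i)$ is not constant on it, a contradiction.
\end{proof}

The next lemma is standard.

\begin{lem}\label{lem:glue}
Let $N$ be a noetherian scheme which is a finite union of closed subschemes $N_a$, and let $\Sigma$ be a finite set of closed points. If each $\Sigma\cap N_a$ lies in an affine open of $N_a$, then $\Sigma$ lies in an affine open of $N$.
\end{lem}
\begin{proof}
By induction we may assume that $N=N_1\cup N_2$. By prime avoidance we can choose affine neighbourhoods $V_a\subseteq N_a$ of $\Sigma\cap N_a$ with $V_2\cap N_1\subseteq V_1$. In the same way we choose $g_1\in\mathcal O(V_1)$ with $\Sigma\cap N_1\subseteq D(g_1)$ and $D(g_1)\cap N_2\subseteq V_2$. Lift $g_1|_{V_2\cap N_1}$ to a function $g_2\in\mathcal O(V_2)$ that does not vanish on $\Sigma\cap N_2$. Then $D(g_1)\cap N_2=D(g_2)\cap N_1$. So $D(g_1)\cup D(g_2)$ is open in $N$, and it receives a finite surjection from $D(g_1)\sqcup D(g_2)$. It is affine by Chevalley's theorem \cite[6.7.1]{EGA}.
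\end{proof}

\begin{prop}\label{prop:fails}
Let $X$ be proper, with a connected component that does not satisfy $(\ast)$. Then there is a separated $k$-scheme $Y$ of finite type such that $\uHom(X,Y)$ is not a scheme.
\end{prop}
\begin{proof}
If $X_0$ is a connected component of $X$, then $\uHom(X_0,Y)$ is a subspace of $\uHom(X,Y\sqcup\Spec k)$. So we may assume that $X$ is connected. Choose a finite Galois extension $\Omega/k$, with group $\Gamma$, such that the irreducible components of $X_\Omega$ are geometrically irreducible. By hypothesis none of them contains a whole $\Gamma$-orbit. In particular $|\Gamma|\geq2$.

\emph{Step 1: an algebraic space $P$ that is not a scheme.} Apply Lemma \ref{lem:toric} to $I=\Gamma\times\mathbb Z/2$, acting on itself by translation. The orbits of $\mathbb Z/2$ lie in affine opens. So $W'=W/(\mathbb Z/2)$ is a separated scheme of finite type and $W\to W'$ is finite \cite[Exp.~V]{SGA}. Any set of fewer than $|\Gamma|$ points of $W'$ lies in an affine open, because its preimage lies in an invariant affine open.

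The diagonal action of $\Gamma$ on $W'_\Omega$ is free. Its quotient $P$ is a separated algebraic space of finite type. The images of the $w_i$ form one orbit, which lies in no affine open of $W'_\Omega$. Hence $P$ is not a scheme.

\emph{Step 2: $Y=P\times X$ is a scheme.} It is the quotient of $W'\times X_\Omega$ by the free action of $\Gamma$. So it suffices to show that each orbit of closed points lies in an affine open. For each irreducible component $C$ of $X_\Omega$, fewer than $|\Gamma|$ points of the orbit lie in $W'\times C$. Their images in $W'$ lie in an affine open, by Step 1. So do their images in $C$, which lie over a single point of $X$. We conclude by Lemma \ref{lem:glue}.

\emph{Step 3.} The canonical morphism $P\to\uHom(X,P\times X)$ is a monomorphism of finite type, hence quasi-affine by \ref{S3}. Its source is not a scheme, so neither is its target.
\end{proof}

\section{Exponentiable Grothendieck tensor categories}

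\begin{thm}\label{thm:tens}
A tensor category $\cc$ is exponentiable in $\Grtt$ if and only if $\cc\simeq\prod_{i\in I}\Mod(k_i)$ for a family of finite separable extensions $k_i/k$. Equivalently, $\cc\simeq\Qcoh(X)$ for an \'etale $k$-scheme $X$.
\end{thm}

The set $I$ may be infinite. The proof of necessity has three parts.
\begin{enumerate}
\item Exponentials of graded tensor categories show that $\cc$ has a dual $\ce$, and that certain pushouts along the comultiplication $\delta\colon\ce\to\ce\bx\ce$ exist in $\Grt$.
\item We examine two of these pushouts. The fact that they are abelian constrains $\delta$.
\item We deduce that $\one$ is semisimple, and that the multiplication $\cc\bx\cc\to\cc$ is the projection onto a direct factor.
\end{enumerate}
We do not assume that pushouts in $\Grt$ agree with those of locally presentable categories. Only their universal property with respect to Grothendieck categories is used.

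\begin{notat}
Until \S\ref{ss:suff}, $\cc$ is an exponentiable tensor category. We put $\ck=\cc\bx\cc$, and write $m\colon\ck\to\cc$ for the functor $x\bx y\mapsto x\otimes y$.
\end{notat}

\subsection{From exponentials to pushouts}
A \emph{grading} of a tensor category $\cd$ is a natural decomposition $x=\bigoplus_{\lambda\in\mathbb N^2}x_\lambda$ of its objects, such that $\one$ has degree zero and $\otimes$ adds degrees. It gives $\cd=\prod\cd_\lambda$, and it induces a grading of $\cc\bx\cd$.

\begin{lem}\label{lem:graded}
Let $\ca$ be graded with $\ca_0=\Vect$, and let $u\colon\ca\to\cc\bx\cb$ be as in Definition \ref{def:tens}. Then $\cb$ has a grading with $\cb_0\simeq\Vect$, such that a tensor functor from $\cb$ to a graded tensor category preserves degrees if and only if its transpose does.
\end{lem}
\begin{proof}
Let $H=k[\mathbb N^2]$, with counit $\varepsilon$, comultiplication $\Delta$ and coprojections $j_1,j_2\colon H\to H\otimes H$. Let $\iota_\cd\colon\cd\to\cd\bx\Mod(H)$ be extension of scalars. In a Grothendieck category, $\mathbb N^2$-gradings of an object are the same as $H$-comodule structures. So a grading of $\cd$ is the same as a monoidal endomorphism $g_\cd$ of $\iota_\cd$ with
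\[
\varepsilon_*g_\cd=\id,\qquad\Delta_*g_\cd=j_{1*}g_\cd\circ j_{2*}g_\cd.
\]
A tensor functor $\varphi\colon\cd\to\cd'$ preserves degrees exactly when $\varphi_Hg_\cd=g_{\cd'}\varphi$.

The transpose of $\iota_\cb$ is $u_H\iota_\ca$. So there is a unique $g_\cb$ with transpose $u_Hg_\ca$. Transposition is natural and faithful on $2$-cells. Hence $g_\cb$ satisfies the two equations, and the assertion on degrees holds. In particular $u$ preserves degrees.

Consider the tensor functor $\pi\colon\cb\to\cb$, $x\mapsto x_0$. Its transpose is the composite $\ca\to\ca_0=\Vect\to\cc\bx\cb$. This is also the transpose of $\cb\xrightarrow{\beta}\Vect\to\cb$, where $\beta$ has transpose $\ca\to\Vect\to\cc$. So the identity of $\cb_0$ factors through the initial object $\Vect$, and $\cb_0\simeq\Vect$.
\end{proof}

\begin{prop}\label{prop:pushout}
The category $\cc$ has a dual $\ce$ in $(\Grt,\bx)$. Put $\cf=\ce\bx\ce$, and let $\delta\colon\ce\to\cf$ be the dual of $m$. Then for every $\mu\colon\cm\to\cp$ in $\Grt$, the span
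\[
\cm\bx\cf\xleftarrow{\ \cm\bx\delta\ }\cm\bx\ce\xrightarrow{\ \mu\bx\ce\ }\cp\bx\ce
\]
has a pushout $\cq$ in $\Grt$. That is, there is a cocone inducing, for all $\cn\in\Grt$, an equivalence of categories
\begin{equation}\label{eq:pushout}
[\cq,\cn]\longrightarrow[\cm\bx\cf,\cn]\times_{[\cm\bx\ce,\cn]}[\cp\bx\ce,\cn].
\end{equation}
\end{prop}
\begin{proof}
For $\nu\colon\cn_1\bx\cn_2\to\cn_3$ in $\Grt$, let $\cd(\nu)=\Vect\times\cn_1\times\cn_2\times\cn_3$, with the factors in degrees $0$, $(1,0)$, $(0,1)$ and $(1,1)$. It is a graded tensor category, in which $\cn_1$ and $\cn_2$ multiply through $\nu$ and the other products in nonzero degrees vanish.

Apply Lemma \ref{lem:graded} to $\ca=\cd(\mu\colon\cm\bx\Vect\to\cp)$. Write $\cb_1,\cb_2,\cb_3$ for the parts of $\cb$ of degrees $(1,0),(0,1),(1,1)$, and $\nu_\cb\colon\cb_1\bx\cb_2\to\cb_3$ for the product. A graded tensor functor $\cb\to\cd(\nu)$ consists of
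\[
\varphi_j\colon\cb_j\to\cn_j\quad(j=1,2,3),\qquad\varphi_3\nu_\cb\cong\nu(\varphi_1\bx\varphi_2).
\]
A graded tensor functor $\ca\to\cc\bx\cd(\nu)$ consists of
\begin{gather*}
\psi_1\colon\cm\to\cc\bx\cn_1,\qquad\psi_2\in\cc\bx\cn_2,\qquad\psi_3\colon\cp\to\cc\bx\cn_3,\\
\psi_3\mu\cong(m\bx\nu)(\psi_1\bx\psi_2).
\end{gather*}
The rule $\psi_j=(\cc\bx\varphi_j)u_j$ gives an equivalence between these two kinds of data.

\emph{Step 1: the dual.} Put $\ce=\cb_2$ and take $\cn_1=\cn_3=0$. We find that $\varphi\mapsto(\cc\bx\varphi)(u_2)$ is an equivalence $[\ce,\cn]\simeq\cc\bx\cn$. For $\cn=\Vect$, its inverse gives a pairing $\ev\colon\ce\bx\cc\to\Vect$ which satisfies the triangle identity on $\cc$ with respect to $u_2$. If $\tau\colon\ce\to\ce$ is the other triangle composite, then
\[
(\cc\bx\tau)(u_2)\cong(\cc\bx\ev\bx\ce)(u_2\bx u_2)\cong u_2.
\]
So $\tau\cong\id$, and $\ce$ is dual to $\cc$.

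\emph{Step 2: the pushout.} Taking $\cn_2=\cn_3=0$ identifies $\cb_1$ with $\cm\bx\ce$ and $u_1$ with $\cm\bx u_2$. Put $\cq=\cb_3$. The functor $\nu_\cb$ and the mate of $u_3$ form a cocone on the span.

Now take $\cn_1=\cb_1$, $\cn_2=\cb_2$ and $\cn_3=\cn$, and pass to the fibres over $(\varphi_1,\varphi_2)=(\id,\id)$. We find that \eqref{eq:pushout} is an equivalence on the fibres over each object $\nu$ of $[\cm\bx\cf,\cn]$. So it is an equivalence on underlying groupoids. Since this also holds with $\cn$ replaced by its category of arrows, \eqref{eq:pushout} is an equivalence.
\end{proof}

We use the identifications $\ce=[\cc,\Vect]$ and $\cf=[\ck,\Vect]$, under which $\delta e=e\circ m$. Dually, $\cc=[\ce,\Vect]$ and $\ck=[\cf,\Vect]$, and $mz=z\circ\delta$. By \ref{G1}, if $\cm$ is any of these four categories and $\cn\in\Grt$, then $[\cm,\cn]$ is a Grothendieck category.

\subsection{Two pushouts}

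\begin{lem}\label{lem:retract}
Let $g\colon\cm\to\cq$ and $h\colon\cq\to\cm$ be functors in $\Grt$ with $hg\cong\id$. Let $\eta\colon\id\to gh$ be a natural transformation such that $\eta g$ is invertible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A morphism $\alpha\colon y\to gx$ with $h\alpha=0$ is zero.
\item The functor $g$ is exact.
\item If $\eta$ is an epimorphism, it is invertible on all subobjects and quotients of objects $gx$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from $\eta_{gx}\alpha=gh(\alpha)\eta_y$. For (b), let $x'\subseteq x$ and let $\alpha$ be the kernel of $gx'\to gx$. Then $h\alpha=0$, so $\alpha=0$. For (c), naturality shows that $\eta_y$ is monic when $y\subseteq gx$, hence invertible. Since $gh$ is right exact, $\eta$ is then invertible on $gx/y$.
\end{proof}

Let $\Vect^\to$ be the category of arrows of $\Vect$. It is freely generated under colimits by an arrow, so $[\Vect^\to,\cn]$ is the category of arrows of $\cn$.

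\begin{prop}\label{prop:delta}
The functor $\delta$ is exact and fully faithful. Every epimorphism $\delta e\to f$ in $\cf$ is, up to isomorphism, the image under $\delta$ of an epimorphism $e\to e'$.
\end{prop}
\begin{proof}
Let $\mu\colon\Vect\to\Vect^\to$ pick out the cokernel of the generating arrow. The pushout $\cq$ of Proposition \ref{prop:pushout} carries functors $i\colon\cf\to\cq$ and $a,b\colon\ce\to\cq$, with an exact sequence
\[
b\xrightarrow{\ \theta\ }a\longrightarrow i\delta\longrightarrow0.
\]
It is universal with these data, which we abbreviate to $(i;b\to a)$. So we can define functors out of $\cq$, and transformations between them, by giving such data. Cokernels of transformations are computed on the data. Define
\[
p=(\id_\cf;0\to\delta),\qquad q=(0;\id_\ce\xrightarrow{=}\id_\ce),\qquad q'=(0;\id_\ce\to0).
\]
Here $p$ takes values in $\cf$, while $q$ and $q'$ take values in $\ce$. There is an epimorphism $q\to q'$ which is the identity on $b$.

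\emph{Step 1: exactness.} We have $qa=\id=q'b$. There is a transformation $\id\to aq$ with components $0,\theta,\id$ on $i,b,a$. There is a transformation $\id\to bq'$ with components $0,\id,0$. By Lemma \ref{lem:retract}(b), $a$ and $b$ are exact.

Let $\alpha\colon y\to be$ be the kernel of $\theta_e$. As $q\theta$ is invertible, $q\alpha=0$. Hence $q'\alpha=0$, and $\alpha=0$ by Lemma \ref{lem:retract}(a). So $0\to be\to ae\to i\delta e\to0$ is exact, and $i\delta$ is exact by the nine lemma. Now let $e'\subseteq e$, and let $\beta$ be the kernel of $\delta e'\to\delta e$. Then $i\beta=0$, so $\beta=pi\beta=0$. Thus $\delta$ is exact.

\emph{Step 2: quotients.} There is an exact sequence of functors $p\to\delta q\to\delta q'\to0$ whose first arrow is the identity on $a$. Indeed, on $i$, $b$ and $a$ its three terms are
\[
\id\to0\to0,\qquad0\to\delta\xrightarrow{=}\delta,\qquad\delta\xrightarrow{=}\delta\to0.
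\]
Given an epimorphism $\delta e\to f$, let $x$ be the kernel of the epimorphism $ae\to i\delta e\to if$. Since $\cq$ is abelian, $if$ is the cokernel of $x\to ae$. Applying $p$, we see that $f$ is the cokernel of the composite $px\to\delta qx\to\delta e$. So $f$ is the pushout of $\delta e\leftarrow\delta qx\to\delta q'x$. This is $\delta e'$, where $e'$ is the pushout of $e\leftarrow qx\to q'x$. The morphism $e\to e'$ is an epimorphism.

\emph{Step 3: full faithfulness.} The functor $m$ has the section $x\mapsto x\bx\one$. So $\delta$ has a retraction, and it is faithful and conservative. Given $\gamma\colon\delta e\to\delta e'$, Step 2 shows that the epimorphism $(\gamma,\id)\colon\delta(e\oplus e')\to\delta e'$ comes from some $(\alpha,\beta)\colon e\oplus e'\to e''$. Then $\beta$ is invertible and $\gamma=\delta(\beta^{-1}\alpha)$.
\end{proof}

\begin{prop}\label{prop:sigma}
There is an epimorphism $\id\to\sigma$ in $[\cf,\cf]$ with $\sigma\delta=0$ and with the following property. For every $\cn\in\Grt$, each morphism $\theta\colon G\to G'$ in $[\cf,\cn]$ with $\theta\delta=0$ factors through $G\to G\sigma$.
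\end{prop}
\begin{proof}
Let $\mu\colon\Vect^\to\to\Vect\times\Vect$ send the generating arrow to the zero map $(k,0)\to(0,k)$. The pushout $\cq$ now carries a morphism $\theta\colon b\to a$ in $[\cf,\cq]$ with $\theta\delta=0$, and it is universal with this datum. So it suffices to factor this particular $\theta$.

Let $c=\Coker\theta$. Define $p,p'\colon\cq\to\cf$ by the data $(0\to\id)$ and $(\id\to0)$. Then $pc=\id=p'b$. The evident morphisms from $(b\to a)$ to $(0\to c)$ and to $(b\to0)$ give epimorphisms $\id\to cp$ and $\id\to bp'$. These are invertible on $c$ and on $b$ respectively. By Lemma \ref{lem:retract}(b), $c$ is exact.

Let $Jf$ be the image of $\theta_f$, that is, the kernel of $af\to cf$. The functor $J$ preserves direct sums. It is right exact by the snake lemma, because $a$ is right exact and $c$ is exact. So $\sigma=p'J$ is a cocontinuous quotient of $p'b=\id$, and $\sigma\delta=0$. Since $Jf$ is a quotient of $bf$, Lemma \ref{lem:retract}(c) identifies $b\to J$ with $b\to b\sigma$. Hence $\theta$ factors as required.
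\end{proof}

Let $\id\to s$ be the epimorphism in $[\ck,\ck]$ dual to $\id\to\sigma$, so that $sz=z\circ\sigma$. Taking $\cn=\Vect$ in Proposition \ref{prop:sigma}, we obtain:
\begin{equation}\label{eq:s}
ms=0,\text{ and each morphism }z\to z'\text{ killed by }m\text{ factors through }z\to sz.
\end{equation}
In particular, $mz=0$ if and only if $z\to sz$ is invertible.

\subsection{Exponentiable tensor categories are \'etale}

\begin{prop}\label{prop:unit}
Every quotient $r$ of the identity in $[\cc,\cc]$ coincides, as a quotient, with $r\one\otimes-$. The objects $\one\in\cc$ and $\id\in[\cc,\cc]$ are semisimple.
\end{prop}
\begin{proof}
\emph{Step 1: quotients of the identity.} For $e\in\ce$, the functional $x\bx y\mapsto e(rx\otimes y)$ is a quotient of $\delta e$. By Proposition \ref{prop:delta}, there is a quotient $e'$ of $e$ with $e(rx\otimes y)=e'(x\otimes y)$ as quotients of $e(x\otimes y)$. Taking in turn $y=\one$ and $x=\one$, we get
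\[
e(rx)=e'(x)=e(r\one\otimes x)
\]
as quotients of $e(x)$. So every $e$ inverts the two maps into the pushout of $rx\leftarrow x\to r\one\otimes x$. The functionals $e$ are jointly conservative, since $\cc=[\ce,\Vect]$. Hence $rx=r\one\otimes x$.

\emph{Step 2: every subobject $u\subseteq\one$ is a direct summand.} Put $v=\one/u$. The morphism $u\otimes v\to v$ is zero, so the monomorphism $u\bx v\to\one\bx v$ is killed by $m$. By \eqref{eq:s}, $u\bx v\to s(u\bx v)$ is monic, hence invertible. Therefore $u\otimes v=0$.

Next we build a quotient of the identity. Let $T$ be the kernel of $\id\to s$ in $[\ck,\ck]$, so that each sequence $Tz\to z\to sz\to0$ is exact. Then $x\otimes v=0$ if and only if $T(x\bx v)\to x\bx v$ is zero. Let $e$ be a generator of $\ce$. The functor $\cc\bx e\colon\ck\to\cc$ is evaluation at $e$ on $\ck=[\ce,\cc]$, so it is faithful. It sends $x\bx v$ to $x\otimes_ke(v)$. Choosing a basis of $e(v)$, we obtain a family of morphisms
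\[
\tau_j\colon T'\to\id\quad\text{in }[\cc,\cc],\qquad T'=(\cc\bx e)\,T(-\bx v),
\]
such that $x\otimes v=0$ if and only if all the $\tau_j$ vanish at $x$. Let $r$ be the cokernel of $\bigoplus_jT'\to\id$. Since $u\otimes v=0$, the map $u\to ru$ is invertible. Since $T'\one\to T'r\one$ is an epimorphism, the $\tau_j$ vanish at $r\one$, and so $r\one\otimes v=0$.

Write $r\one=\one/u'$. The equation $r\one\otimes v=0$ says that $u+u'=\one$. By Step 1, the invertibility of $u\to ru$ says that $u'\otimes u\to u$ is zero. So the product $u'\otimes u\to\one$ is zero. For $w=u\cap u'$, the morphism $(u\oplus u')\otimes w\to w$ is then both zero and epic. Thus $w=0$ and $\one=u\oplus u'$.

\emph{Step 3: semisimplicity.} By Step 2, subobjects of $\one$ correspond to idempotents of the commutative ring $\End(\one)$. If $\one$ is not semisimple, the complement $u$ of its socle is nonzero and has no simple subobject. Choose $e\in\ce$ and $0\ne\xi\in e(u)$. Choose a maximal family of pairwise disjoint nonzero subobjects of $u$ whose idempotents kill $\xi$, and let $u_*$ be the complement in $u$ of their sum.

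As $e$ preserves direct sums, $\xi\in e(u_*)$, so $u_*\neq0$. Having no simple subobject, $u_*$ is a direct sum of infinitely many nonzero subobjects. By maximality, $\xi$ has a nonzero component in each of them. This is absurd.

So $\one=\bigoplus\one_i$ with each $\one_i$ simple, and $\id=\bigoplus(\one_i\otimes-)$. By Step 1, these summands are simple in $[\cc,\cc]$.
\end{proof}

\begin{prop}\label{prop:factor}
There is a direct summand of the unit of $\ck$, with associated decomposition $\ck=\ck'\times\ck''$, such that $m$ vanishes on $\ck''$ and restricts to an equivalence $\ck'\simeq\cc$.
\end{prop}
\begin{proof}
The tensor category $\ck$ is exponentiable, because adjoints compose. Apply Proposition \ref{prop:unit} to it. Then $s$ is tensoring with a summand of the unit, so it is the projection onto the second factor of a decomposition $\ck=\ck'\times\ck''$. Dually, $\cf=\cf'\times\cf''$, the functor $\sigma$ is the projection onto $\cf''$, and $\delta$ takes values in $\cf'$.

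Let $\varpi\in[\cf,\cf]$ be the projection onto $\cf'$. Under $[\cf,\cf]\simeq[\ck,\ck]$ it is a summand of $\id_\ck$, so it is semisimple. We shall show that $\varpi$ factors through $\delta$. Then $\delta\colon\ce\to\cf'$ is an equivalence, and the proposition follows by duality.

Let $\cw$ be the essential image of the fully faithful functor
\[
\ck\bx\delta=\delta\circ-\colon[\cf,\ce]\to[\cf,\cf].
\]
It consists of the functors with values in the image of $\delta$. So it is closed under direct sums and, by Proposition \ref{prop:delta}, under quotients. The functor $\ck\bx\delta$ is exact by \ref{G2}. Hence $\cw$ is also closed under subobjects.

Let $G\colon\ck\bx\cf\to\cn$ be the Gabriel quotient by the localizing subcategory generated by $\cw$. Its mate $G^t\colon\cf\to[\ck,\cn]$ satisfies $G^t\delta=0$. By Proposition \ref{prop:sigma}, the identity of $G^t$ factors through $G^t\sigma$. So $G^t$ vanishes on $\cf'$, and $G$ vanishes on $\ck\bx\cf'=[\cf,\cf']$. In particular $G\varpi=0$.

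Let $z$ be a simple summand of $\varpi$, with injective hull $E$. The objects with no nonzero map to $E$ form a localizing subcategory that does not contain $z$. Since $Gz=0$, it cannot contain $\cw$. The image of a nonzero map from an object of $\cw$ to $E$ contains $z$, so $z\in\cw$. Therefore $\varpi\in\cw$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:tens}]
Write $\one=\bigoplus\one_i$ with each $\one_i$ simple. Then $\cc=\prod\cc_i$, where $\cc_i$ is a tensor category with unit $\one_i$. Fix $i$ and let $L=\End(\one_i)$, which is a field. The tensor functor $\Mod(L)\to\cc_i$ is fully faithful, because $\one_i$ is simple.

Tensoring with a dualizable category preserves fully faithful functors. Both $\Mod(L)$ and $\cc$ are dualizable, so $\End(\one_i\bx\one_i)=L\otimes_kL$. The projection onto $\ck'$ defines an idempotent $\pi\in L\otimes_kL$. By Proposition \ref{prop:factor}, multiplication maps $\pi(L\otimes_kL)$ isomorphically onto $L$. So $\pi$ is a separability idempotent, and $L/k$ is finite separable.

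Let $x\in\cc_i$. The objects $\pi(x\bx\one_i)$ and $\pi(\one_i\bx x)$ of $\ck'$ both have image $x$ under $m$, so they are isomorphic. Choose $e\in\ce$ with $e(\one_i)\neq0$. Applying $e\bx\cc$, we get
\[
e(x)\otimes_L\one_i\cong e(\one_i)\otimes_Lx.
\]
So $x$ is a direct summand of a sum of copies of $\one_i$. Hence $\cc_i\simeq\Mod(L)$.
\end{proof}

\subsection{\'Etale tensor categories are exponentiable}\label{ss:suff}

\begin{lem}\label{lem:galois}
If $k'/k$ is finite separable, then $\Mod(k')$ is exponentiable.
\end{lem}
\begin{proof}
Let $\Omega/k$ be a finite Galois extension containing $k'$, with group $\Gamma$. Let $\Gamma'$ be the subgroup fixing $k'$, and put $\Sigma=\Gamma/\Gamma'$. Write $\cd_\Omega=\Mod(\Omega)\bx\cd$, and let superscripts denote categories of equivariant objects.

Given $\ca$, the group $\Gamma$ acts semilinearly on $\cb'=(\ca^{\bx\Sigma})_\Omega$ through its actions on $\Sigma$ and $\Omega$. Then $\cb=(\cb')^\Gamma$ is a Grothendieck tensor category. Galois descent, that is, the isomorphism $\Omega\rtimes\Gamma\cong\End_k(\Omega)$, gives $\cb_\Omega\simeq\cb'$ and $(\cd_\Omega)^\Gamma\simeq\cd$. Therefore, naturally in $\cd$,
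\begin{align*}
\Grtt(\cb,\cd)&\simeq\Grtt(\cb,\cd_\Omega)^\Gamma\simeq\Big(\prod_\Sigma\Grtt(\ca,\cd_\Omega)\Big)^\Gamma\\
&\simeq\Grtt(\ca,\cd_\Omega)^{\Gamma'}\simeq\Grtt(\ca,\cd_{k'}).
\end{align*}
In the second equivalence, both sides describe the equivariant $\Omega$-linear tensor functors $\cb'\to\cd_\Omega$.
\end{proof}

\begin{lem}\label{lem:coprod}
The $2$-category $\Grtt$ has all small coproducts.
\end{lem}
\begin{proof}
Let $(\cb_i)_{i\in I}$ be a family. For finite $S\subseteq I$, let $\cb_S$ be the tensor product of the $\cb_i$ with $i\in S$. For $S\subseteq T$, the functor $\ell\colon\cb_S\to\cb_T$, $x\mapsto x\bx\one$, is exact. Let $\rho$ be its right adjoint.

The coproduct of the $\cb_i$ among locally presentable tensor categories is the filtered colimit of the $\cb_S$. This colimit is computed on underlying categories \cite[\S3.2.3]{HA}, where it is the limit along the functors $\rho$ \cite[\S5.5.3]{HTT}. We must show that it is a Grothendieck category.

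Let $\cl$ be the category of families $(x_S)$ with compatible maps $\ell x_S\to x_T$. Kernels and colimits in $\cl$ are pointwise, and the evaluation functors have left adjoints. So $\cl$ is a Grothendieck category. For each $T$, restriction to the indices containing $T$ is exact, with fully faithful right adjoint $y\mapsto(\rho y_{S\cup T})_S$. Its kernel $\cn_T$ is therefore a localizing subcategory. An object $x$ is $\cn_T$-closed if and only if $x_S\to\rho x_{S\cup T}$ is invertible for all $S$.

Our limit thus consists of the objects that are closed for all the $\cn_T$. An object is closed for a localizing subcategory exactly when the first two terms of its minimal injective resolution receive no nonzero map from that subcategory. So the limit consists of the closed objects for the localizing subcategory generated by the $\cn_T$. It is therefore a Gabriel quotient of $\cl$.
\end{proof}

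\begin{proof}[Proof of sufficiency in Theorem \ref{thm:tens}]
Products of locally presentable categories are also coproducts. So for $\cc=\prod\Mod(k_i)$ we have $\cc\bx\cd\simeq\prod\cd_{k_i}$. By Lemma \ref{lem:galois}, there are tensor categories $\cb_i$ with $\Grtt(\ca,\cc\bx\cd)\simeq\prod\Grtt(\cb_i,\cd)$. Their coproduct, which exists by Lemma \ref{lem:coprod}, has the required universal property.
\end{proof}

\section{Examples from algebraic geometry}

We first compare the three theorems, and then record a relative form of the existence result.

\begin{exa}
Let $k=\mathbb R$. Let $Q\subseteq\bP^1\times\bP^1$ be the curve $(x_0^2+x_1^2)(y_0^2+y_1^2)=0$. Geometrically it is a quadrilateral of lines, and conjugation exchanges opposite sides. The table shows where each $k$-scheme, or its category of quasi-coherent sheaves, is exponentiable.
\begin{center}
\begin{tabular}{l|ccc}
 & $\Sch$ & $\Sep$ & $\Grtt$\\ \hline
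$\Spec\mathbb R[\varepsilon]/(\varepsilon^2)$ & yes & yes & no\\
$\Spec\mathbb C$ & no & yes & yes\\
$\bP^n$ with $n\geq1$ & no & yes & no\\
$\coprod_{\mathbb N}\Spec\mathbb R$ & no & no & yes\\
$Q$ & no & no & no
\end{tabular}
\end{center}
By the first two rows, the fully faithful functor $\Qcoh$ neither preserves nor reflects exponentiability of qcqs schemes. By the last row, a reduced, geometrically connected projective curve can have a space of morphisms to a separated scheme which is not a scheme.
\end{exa}

\begin{exa}
Assume that $2$ is invertible in $k$. The double cover $y^2=x^2$ of the $x$-line is exponentiable in $\Sch$, while $y^2=x$ is not. The \'etale double cover of a split nodal cubic by two lines has trivial residue field extensions. It is not exponentiable, because each line has two points over the node. So the condition of Theorem \ref{thm:sch} cannot be checked on fibres.
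\end{exa}

\begin{prop}
Let $S$ be noetherian. Let $X\to S$ be proper and flat, with geometrically integral fibres and with a section through the smooth locus. Then $\uHom_S(X,Y)$ is a scheme for every separated $S$-scheme $Y$ of finite type.
\end{prop}
\begin{proof}
The infinitesimal neighbourhoods $Z_n$ of the section are finite locally free and radicial over $S$. So each $\uHom_S(Z_n,Y)$ is a scheme, by Theorem \ref{thm:sch}. Let $H$ be a quasi-compact open of the algebraic space $\uHom_S(X,Y)$. The closed subsets of $H\times_SH$ on which two morphisms agree on $Z_n$ stabilize. On an integral geometric fibre, two morphisms that agree on all the $Z_n$ are equal. So for large $n$, the morphism $H\to\uHom_S(Z_n,Y)$ is injective on geometric points. It is quasi-affine by \ref{S3}, and $H$ is a scheme.
\end{proof}

Theorem \ref{thm:sch} holds over any base, while our proofs of Theorems \ref{thm:sep} and \ref{thm:tens} use that $k$ is a field. This leaves the following problem open.

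\begin{quest}
Which separated schemes of finite type over a noetherian base are exponentiable among such schemes locally of finite type? Which Grothendieck tensor categories over a commutative ring are exponentiable?
\end{quest}

\begin{thebibliography}{DLRG22}

\bibitem[AFG26]{AFG} M. Anel, M. Fiore and N. Gambino, \emph{Symmetric 2-rigs: coexponentiability and cartesian closure}, arXiv:2607.12683.

\bibitem[AL18]{AL} M. Anel and D. Lejay, \emph{Exponentiable higher toposes}, arXiv:1802.10425.

\bibitem[Art69]{Art} M. Artin, \emph{Algebraization of formal moduli I}, in: Global Analysis, Univ. Tokyo Press, 1969, 21--71.

\bibitem[BC14]{BC} M. Brandenburg and A. Chirvasitu, \emph{Tensor functors between categories of quasi-coherent sheaves}, J. Algebra 399 (2014), 675--692.

\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[DK70]{DK} B. J. Day and G. M. Kelly, \emph{On topological quotient maps preserved by pullbacks or products}, Proc. Cambridge Philos. Soc. 67 (1970), 553--558.

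\bibitem[DLRG22]{DLRG} I. Di Liberti and J. Ramos Gonz\'alez, \emph{Exponentiable Grothendieck categories in flat algebraic geometry}, J. Algebra (2022), doi:10.1016/j.jalgebra.2022.03.040.

\bibitem[EGA II]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES 8 (1961).

\bibitem[Gro61]{Gro} A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp. 221, 1961.

\bibitem[Har77]{Har} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[HR19]{HR} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019), 1633--1675.

\bibitem[Hyl81]{Hyl} J. M. E. Hyland, \emph{Function spaces in the category of locales}, in: Continuous Lattices, Lecture Notes in Math. 871, Springer, 1981, 264--281.

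\bibitem[JJ82]{JJ} P. Johnstone and A. Joyal, \emph{Continuous categories and exponentiable toposes}, J. Pure Appl. Algebra 25 (1982), 255--296.

\bibitem[LMB00]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[LRGS18]{LRGS} W. Lowen, J. Ramos Gonz\'alez and B. Shoikhet, \emph{On the tensor product of linear sites and Grothendieck categories}, Int. Math. Res. Not. (2018), 6698--6736.

\bibitem[Lur09]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[MO67]{MO} H. Matsumura and F. Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. 4 (1967), 1--25.

\bibitem[Nie82]{Nie} S. B. Niefield, \emph{Cartesianness: topological spaces, uniform spaces, and affine schemes}, J. Pure Appl. Algebra 23 (1982), 147--167.

\bibitem[Ols06]{Ols} M. Olsson, \emph{Hom-stacks and restriction of scalars}, Duke Math. J. 134 (2006), 139--164.

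\bibitem[SGA1]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
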